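# Short proofs of the chromatic bounds for hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

*Abstract.* Parlier and Petit bounded the chromatic numbers of hyperbolic surfaces in terms of the forbidden distance and in terms of the genus, and gave examples showing that these numbers grow with both. We give short proofs of all of their theorems. The upper bound in the genus follows from the fact that a closed surface of genus $g$ lies within distance $2$ of at most $12g-6$ shortest paths, so the thick-thin decomposition is not needed. Both lower bounds come from a single gluing, without the Ringel–Youngs theorem.

## 1. Introduction

A *$d$-coloring* of a metric space $X$ assigns colors to its points so that no two points at distance exactly $d$ share a color. We write $\chi(X,d)$ for the fewest colors with which this can be done, and $\chi(X)$ for the supremum of $\chi(X,d)$ over $d>0$. Computing this number for the Euclidean plane is the Hadwiger–Nelson problem. For the hyperbolic plane $\mathbb H$, upper bounds that are linear in $d$ are given in [7, 9].

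In [8], Parlier and Petit took up the question for all complete hyperbolic surfaces. Our purpose is to give simpler proofs of their results, which we state with the original numbering and with some constants made explicit. The first two concern growth in $d$.

**Theorem 1.1.** *For a universal constant $C_1$, the inequality*
$$\chi(S,d)\le C_1e^d$$
*holds for all complete hyperbolic surfaces $S$ and all $d>0$.*

As in [8], this comes down to comparing areas of disks. We color the surface greedily, one color at a time, which removes the auxiliary graph and the estimate of its degree.

**Theorem 1.2.** *For each $d>0$, some complete hyperbolic surface $S_d$ has*
$$\chi(S_d,d)\ge \tfrac12\,e^{d/2}.$$

The next two theorems concern growth in the genus, and it is here that the proofs change most.

**Theorem 1.3.** *For a universal constant $C_3$, the inequality*
$$\chi(S)\le C_3\,g$$
*holds for all closed hyperbolic surfaces $S$ of genus $g\ge2$. If $d\ge12$, then in fact $\chi(S,d)\le 36g-18$.*

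The proof in [8] treats the thick and thin parts of $S$ separately. It uses the collar lemma, proves that suitable half-collars are convex, and slices them into pieces of controlled height and diameter. Our argument ignores the injectivity radius. The segments joining the center of a Dirichlet polygon to its vertices are shortest paths on $S$. Because hyperbolic triangles are thin, every point is close to one of them. The neighborhood of a shortest path can then be colored in stripes, using three colors. Decompositions along shortest paths play a similar role in the coloring of graphs of bounded genus [5, 6].

**Theorem 1.4.** *For each $g\ge2$, some closed hyperbolic surface $S_g$ of genus $g$ has*
$$\chi(S_g)>\sqrt{2g}-\tfrac12\ge\sqrt g.$$

In [8] this is proved separately from Theorem 1.2. That proof starts from the Ringel–Youngs embeddings of complete graphs [10] and replaces their faces by one-holed hyperbolic triangles. Here one elementary construction gives both theorems, as well as the remaining result of [8].

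**Corollary 1.5.** *Some complete hyperbolic surface $Z$ has $\chi(Z)=\infty$.*

The ingredients of this construction are known. Parlier and Petit prove Theorem 1.2 by gluing right-angled polygons in the pattern of a complete graph, and we do the same with the doubles of their polygons. Sanki [11] uses these doubles, joined through pairs of pants and then capped off, to embed rescaled metric graphs in closed surfaces. Gluing them directly to one another lets us control the distance and the genus at once. Surfaces modeled on complete graphs also appear in the work of Colbois and Colin de Verdière [3] on eigenvalue multiplicities.

Section 2 recalls the textbook facts that we use. Section 3 contains the bounds in $d$, and Section 4 the bounds in the genus.

## 2. Preliminaries

Surfaces are connected, and closed surfaces of genus $g$ are orientable. A complete hyperbolic surface is a quotient $S=\mathbb H/\Gamma$, and the distance $d_S$ between two of its points is the least distance between their lifts. A set is *$r$-separated* if its points are pairwise at distance at least $r$. General references for this section are [1, Chapters 7, 9 and 10] and [2, Chapters 1–3].

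### 2.1. Disks, triangles and quadrilaterals

A disk of radius $\rho$ in $\mathbb H$ has area $4\pi\sinh^2(\rho/2)$, and a triangle has area less than $\pi$. We recall the usual proof that triangles are therefore thin.

**Lemma 2.1.** *Every point of a solid hyperbolic triangle $T$ is at distance less than $2$ from the union of any two of its sides.*

*Proof.* Suppose that the open disk $B$ of radius $2$ about a point of $T$ misses two sides. The line through the third side bounds an open half-plane $H$ containing the interior of $T$. The convex set $B\cap H$ meets the interior of $T$ and misses its boundary, so it lies in $T$. But it contains half of $B$, of area $2\pi\sinh^2(1)>\pi$. $\square$

We also need the following fact. If $\rho>0$ and $\theta\in(0,\pi/2)$ satisfy
$$\cosh(\rho)\sin(\theta)>1,\tag{1}$$
then there is a quadrilateral with three right angles whose fourth angle is $\theta$ and is adjacent to a side of length $\rho$.

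To obtain it, draw two rays from a point at angle $\theta$, and erect the perpendicular to the first ray at distance $\rho$. Condition (1) says that $\theta$ exceeds the angle of parallelism. This perpendicular is therefore ultraparallel to the line of the second ray, and their common perpendicular closes the quadrilateral.

### 2.2. Dirichlet polygons and gluing

Let $S=\mathbb H/\Gamma$ be closed of genus $g$, and let $o\in\mathbb H$. The *Dirichlet polygon*
$$D=\{z\in\mathbb H:\ d_{\mathbb H}(z,o)\le d_{\mathbb H}(z,\gamma o)\text{ for all }\gamma\in\Gamma\}$$
is a compact convex polygon with $o$ in its interior. Its translates under $\Gamma$ tile $\mathbb H$ side to side.

It is classical that the number $N$ of its vertices satisfies
$$N\le 12g-6\tag{2}$$
(see for instance [4, §2.2]). Indeed, at least three tiles meet at each vertex. The tiling thus descends to a cell decomposition of $S$ with one face, $N/2$ edges and at most $N/3$ vertices. Euler's formula gives $2-2g\le N/3-N/2+1$, which is (2).

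Finally, boundary geodesics of equal length can be glued with any twist, and the result is again a hyperbolic surface. For any $h\ge0$ and $b\ge3$, gluing pairs of pants gives a compact orientable hyperbolic surface of genus $h$ with $b$ boundary geodesics of any prescribed positive lengths. All of our gluings respect orientations.

## 3. Bounding the chromatic number in terms of $d$

### 3.1. Upper bounds

We prove Theorem 1.1. Set $r=\min\{1,d/2\}$ and color $S$ in rounds. In round $i$, choose a maximal $(d+2r)$-separated subset $X_i$ of the points that are still uncolored. Then give color $i$ to every uncolored point at distance less than $r$ from a point of $X_i$.

Two points of color $i$ that are near the same point of $X_i$ are at distance less than $2r\le d$. If they are near different points of $X_i$, their distance is greater than $d$. So we only have to bound the number of rounds.

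Suppose that $p$ is uncolored at the start of round $k$. By maximality, for each $i<k$ there is a point $x_i\in X_i$ with $d_S(p,x_i)<d+2r$. Put $x_k=p$. For $i<j\le k$ the point $x_j$ was still uncolored after round $i$, so $d_S(x_i,x_j)\ge r$.

Fix a lift $\tilde p$ of $p$, and lift each $x_i$ as close to $\tilde p$ as possible. The open disks of radius $r/2$ about these $k$ lifts are disjoint, and they lie in the disk of radius $R=d+5r/2$ about $\tilde p$. Comparing areas,
$$k\le\frac{\sinh^2(R/2)}{\sinh^2(r/4)}\le\frac{r^2\sinh^2\big(R/(2r)\big)}{(r/4)^2}\le 4e^{R/r}\le 4e^{9/2}\,e^d.$$
The second inequality uses $r\le1$ and the convexity of $\sinh$ on $[0,\infty)$. The last uses $R/r=\max\{d,2\}+5/2$. This proves Theorem 1.1 with $C_1=4e^{9/2}$. $\square$

### 3.2. Lower bounds

All of our examples come from the following proposition.

**Proposition 3.1.** *Let $n$ be an integer with $3\le n\le e^{d/2}$. There is a compact orientable hyperbolic surface $F_{n,d}$, with $n$ boundary geodesics and Euler characteristic $n(2-n)$, such that every hyperbolic surface $S$ containing it has $n$ points pairwise at distance $d$. In particular $\chi(S,d)\ge n$.*

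*Proof.* We have $\cosh(d/2)\sin(\pi/n)>\frac n2\cdot\frac2n=1$, so (1) holds with $\rho=d/2$ and $\theta=\pi/n$. Reflect the corresponding quadrilateral repeatedly in the sides through its acute vertex $v$. The $2n$ copies form a right-angled $2n$-gon $P$ centered at $v$. Every second side of $P$ is met perpendicularly by a segment of length $d/2$ from $v$. Call these $n$ sides *gates*.

Double $P$ along its other $n$ sides. The result is an $n$-holed sphere $Y$ whose boundary geodesics, the doubled gates, all have the same length. We regard $v$ as a point of the first copy of $P$, so that it is joined to each boundary geodesic by a segment of length $d/2$. No path from $v$ to $\partial Y$ is shorter, because folding $Y$ onto $P$ turns it into a path of the same length from $v$ to a gate.

Take $n$ copies $(Y_i,v_i)$ of $(Y,v)$, and label the boundary geodesics of $Y_i$ as $\gamma_{i1},\dots,\gamma_{in}$. For each pair $i\ne j$, glue $\gamma_{ij}$ to $\gamma_{ji}$ so that the endpoints of the segments from $v_i$ and $v_j$ coincide. This defines $F_{n,d}$. Its boundary consists of the $n$ curves $\gamma_{ii}$, and its Euler characteristic is $n$ times that of $Y$, namely $n(2-n)$.

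The points $v_i$ and $v_j$ are joined by a path of length $d$. In any surface containing $F_{n,d}$, a path from $v_i$ to $v_j$ travels at least $d/2$ in the interior of $Y_i$ and at least $d/2$ in the interior of $Y_j$. Their distance is therefore exactly $d$. $\square$

To prove Theorem 1.2, let $n=\lfloor e^{d/2}\rfloor$, so that $n\ge\frac12e^{d/2}$. If $n\ge3$, take $S_d$ to be the double of $F_{n,d}$ along its boundary. If $n\le2$, take $S_d=\mathbb H$, which needs at least two colors. $\square$

## 4. Bounding the chromatic number in terms of the genus

### 4.1. Upper bounds

We prove Theorem 1.3. For $d<12$, Theorem 1.1 gives $\chi(S,d)\le C_1e^{12}$, so we assume that $d\ge12$.

Let $D$ be a Dirichlet polygon of $S$ with center $o$ and $N$ vertices. Join $o$ to each vertex by a geodesic segment, and let $\sigma_1,\dots,\sigma_N$ be the projections of these segments to $S$, parametrized by arc length. No point of the orbit $\Gamma o$ is closer than $o$ to a vertex of $D$. Each $\sigma_i$ is therefore a shortest path on $S$, and so are its subpaths:
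$$d_S\big(\sigma_i(s),\sigma_i(t)\big)=|s-t|.\tag{3}$$

The segments cut $D$ into triangles, each having two of the segments as sides, and $D$ projects onto $S$. By Lemma 2.1, for every $p\in S$ we can choose an index $i_p$ and a parameter $t_p$ with
$$d_S\big(p,\sigma_{i_p}(t_p)\big)<2.\tag{4}$$
Give $p$ the color
$$\left(i_p,\ \left\lfloor \frac{t_p}{d-4}\right\rfloor \bmod 3\right).$$
By (2), this uses at most $3N\le36g-18$ colors.

Suppose that $p$ and $q$ have the same color. Then $i_p=i_q$, so (3) and (4) give
$$|t_p-t_q|-4<d_S(p,q)<|t_p-t_q|+4.$$
If the two integer parts are equal, then $|t_p-t_q|<d-4$, and so $d_S(p,q)<d$. Otherwise they differ by at least $3$. Then $|t_p-t_q|>2(d-4)$, and so $d_S(p,q)>2d-12\ge d$.

We thus have a $d$-coloring, and Theorem 1.3 holds with $C_3=C_1e^{12}$. $\square$

### 4.2. Lower bounds

We prove Theorem 1.4. Given $g\ge2$, let $n$ be the largest integer with $n(n-1)/2\le g$. Then $2g<n(n+1)<(n+\frac12)^2$, so it suffices to find a closed surface $S_g$ of genus $g$ with $\chi(S_g)\ge n$. If $g=2$, then $n=2$ and any surface will do.

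If $g\ge3$, then $n\ge3$. Put $d=2\log n$ and $h=g-n(n-1)/2$. Glue to $F_{n,d}$ a surface of genus $h$ with $n$ boundary geodesics of the matching lengths. The result $S_g$ is closed and has Euler characteristic
$$n(2-n)+(2-2h-n)=2-2g.$$
It therefore has genus $g$, and $\chi(S_g,d)\ge n$ by Proposition 3.1. $\square$

*A surface with infinite chromatic number.* It remains to prove Corollary 1.5. For each $n\ge3$, glue an $(n+1)$-holed sphere to $F_{n,\,2\log n}$ so as to leave a single boundary geodesic, of length $1$. Next, form a bi-infinite chain of pairs of pants with all boundary lengths $1$. Each pair of pants in the chain has one free boundary geodesic. Attach the surfaces just built to these geodesics, one to each, using every $n\ge 3$, and call the result $Z$.

Each step along the chain costs a definite length, so a bounded subset of $Z$ meets only finitely many of the compact pieces. Hence $Z$ is complete. By Proposition 3.1 we have $\chi(Z,2\log n)\ge n$ for all $n\ge3$, so $\chi(Z)=\infty$. $\square$
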